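\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\operatorname*{f.p.}}
\newcommand{\Zo}{Z_{\rm osc}}

\begin{document}

\title{Exact quantization of the Kaluza-Klein action for chiral $p$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kaluza-Klein tower action of a chiral $p$-form is quantized on an arbitrary principal circle bundle, for every even $p>0$ and every Riemannian metric on the total space. The flux sum and the propagator combine into Witten's theta function. The vacuum functional agrees, up to local terms, with the half-torsion and the Bismut-Freed connection of the higher-dimensional theory. When the circle acts by isometries, this agreement is exact at each Kaluza-Klein level. The phases of the resulting determinants give all induced gauge and gravitational Chern-Simons terms. These are independent of the mass and of non-minimal couplings, and the result extends to non-Abelian gauge fields.
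\end{abstract}

\maketitle

\section{Introduction and Summary}

A $p$-form gauge field in $D=2p+2$ dimensions, with $p$ even, is called chiral if its field strength obeys a self-duality condition. The standard examples are the two-form on the M5-brane and the four-form of Type IIB supergravity. Such a field has no simple covariant action, so its partition function is usually defined indirectly, as a wave function of Chern-Simons theory in $D+1$ dimensions \cite{Witten,BM}. The result is a theta function times a metric-dependent factor. The norm of this factor is a half-torsion \cite{BM,Monnier1}, and its phase carries the gravitational anomaly \cite{AGW}.

Bonetti, Grimm and Hohenegger \cite{BGH} proposed a direct route. On a circle the chiral field becomes a massless $(p-1)$-form and a tower of charged massive $p$-forms with first-order kinetic terms (see also \cite{TPN,LeePark}). They argued that quantizing this system gives access to the $D$-dimensional quantum theory. Their evidence was one Chern-Simons coefficient in five dimensions, and a second was computed in \cite{BGH2}.

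Five- and six-dimensional partition functions have also been compared on flat tori \cite{DolanSun} and in the flux sector of circle bundles \cite{BakG}. Other actions have been shown to give the local anomaly \cite{BvN,Lechner} or the torus partition function \cite{ALOP}. On a general manifold, Monnier \cite{Monnier2} evaluated a path integral for a \emph{pair} of chiral fields. He reported that he could not find a consistent interpretation of the corresponding integral for a single field.

In this work we evaluate the path integral of the tower, and show that it describes a single chiral field on any principal circle bundle. There are four results.
\begin{enumerate}
\item For every metric, including those which excite the massive gravitons, the generating functional is the theta function \eqref{generating}.
\item For every metric, the response of the vacuum to a change of metric is the $D$-dimensional one up to local terms, see \eqref{vacuum}.
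\item If the circle acts by isometries, each level has a finite determinant, given by \eqref{level} with no local ambiguity. This holds although the kinetic operator is not elliptic.
\item These determinants induce the Chern-Simons polynomial \eqref{CSn}, at any mass and to all orders in non-minimal couplings. The tower sum is \eqref{CSsum} and the non-Abelian version is \eqref{CSE}.
\end{enumerate}
Index densities for the Chern-Simons terms of massive forms have been used in \cite{GMU,DHMT}, and the sum \eqref{CSsum} has the form of the replacement rule of thermal field theory \cite{Log,JLY}. What is new in the fourth item is its derivation from the action, at finite mass and on arbitrary curved backgrounds.

The path integral is defined as follows. We complete the square in Gaussian integrals, take the finite part of each $(D-1)$-dimensional loop integral, and sum over levels with a zeta function. We do not fix the background-independent normalization, and we do not treat circle actions with fixed points.

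\section{Lower-dimensional action for arbitrary metrics}

Let $X$ be a principal circle bundle over a closed, connected, oriented manifold $M$ of dimension $2p+1$, with $p>0$ even. The fibre coordinate is $y\sim y+2\pi$. We write $\iota$ for contraction with $\partial_y$, and call a form horizontal if $\iota$ annihilates it. Every Riemannian metric on $X$ can be written as
\begin{equation}
d\hat s^2=ds^2+r^2\theta^2\ ,\qquad \theta=dy+A^0\ ,
\end{equation}
if $ds^2$, $r$ and $A^0$ are allowed to depend on $y$. We call the metric invariant when they do not. The orientation is ${\rm vol}_M\wedge\theta$.

Let $\Omega$ be the space of complex $(p+1)$-forms on $X$, and let $J=\hat *$ act on it. Then $J^2=-1$, and $J$ preserves the antisymmetric form
\begin{equation}
\omega(H,H')=\int_X H\wedge H'\ .
\end{equation}
The Hermitian product is $(H,H')=\omega(\bar H,JH')$. The eigenspaces $\Omega_\pm$, on which $J=\pm i$, are isotropic for $\omega$. So is the space $V\subset\Omega$ of horizontal forms, which does not depend on the metric.

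Write $H=\cH+\cF\wedge\theta$ with $\cH$ horizontal and $\cF=\iota H$. Then $JH=-r^{-1}*\cF+r*\cH\wedge\theta$, so $\Omega_-$ is given by $\cH=-ir^{-1}*\cF$. The projectors onto $\Omega_+$ and onto $V$ with kernel $\Omega_-$ are therefore
\begin{equation}
\Pi_+=\tfrac12(1-iJ)\ ,\qquad \Pi_VH=\cH+ir^{-1}*\cF\ .
\end{equation}
Since $V$ and $\Omega_-$ are complementary and isotropic,
\begin{equation}\label{split}
\omega(\Pi_VH,H')+\omega(H,\Pi_VH')=\omega(H,H')\ .
\end{equation}

For closed real $H$ we take the Euclidean action
\begin{equation}\label{action}
S[H]=-i\pi\,\omega(\Pi_VH,H)=\pi\int_X\big(r^{-1}\cF\wedge*\cF-i\,\cF\wedge\cH\big)\wedge\theta\ .
\end{equation}
This is an action of Belov-Moore type \cite{BM}, with their Lagrangian subspace chosen to be $V$. Compare also the dual formulation of \cite{MPS}.

To recognize the tower, take an invariant metric and an exact $H$, and expand in $e^{iny}$. Put $\cD=d-inA^0$ and $F^0=dA^0$. For $n\neq0$, closure of $H$ gives $\cD\cF_n=in\cH_n$, while $\cF_n$ is unconstrained. For $n=0$ we have $\cF_0=dA$ and $\cH_0=dB-A\wedge F^0$. Hence
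\begin{equation}\label{tower}
\frac{S}{4\pi^2}=\int_M\tfrac12r^{-1}\cF_0\wedge*\cF_0+\tfrac i2F^0\wedge A\wedge\cF_0
+\sum_{n=1}^\infty\int_M r^{-1}\bar\cF_n\wedge*\cF_n-\tfrac1n\bar\cF_n\wedge\cD\cF_n\ .
\end{equation}
This is the Euclidean form of the action of \cite{BGH} with chirality $c=-1$. The other chirality follows by reversing the orientation of $M$. The field $\cF_n$ takes values in $\cL^n$, where $\cL$ is the line bundle with first Chern form $f=F^0/2\pi$. For a general metric, \eqref{action} adds couplings of the massive gravitons which are algebraic in $\cF$.

It remains to specify the fluxes. Let $\Lambda\subset H^{p+1}(X,\mathbb R)$ be the classes pulled back from $M$. By Poincar\'e duality on $M$, the annihilator of $\Lambda$ under $\omega$ is the kernel of fibre integration. By the Gysin sequence this kernel is $\Lambda$, so $\Lambda$ is Lagrangian. Choose a symplectic basis $a_i,b^i$ of the integral classes modulo torsion, with $a_i\in\Lambda$ and $\omega(b^i,a_j)=\delta^i_j$.

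We sum over the classes $[H]=\ell_ib^i$ with $\ell_i\in\mathbb Z$. They label the fluxes of $\cF_0$ which obey the Gauss law, namely a vanishing product with the Euler class of $X$. In these sectors \eqref{action} serves as the definition of the half-integer Chern-Simons term in \eqref{tower}. For closed $\beta\in V$ one has $S[H+\beta]=S[H]-i\pi\omega(\beta,H)$. Within a sector the action thus depends only on $\cF$, which is our integration variable. Finally, a background $(p+1)$-form $C$ is coupled by
\begin{equation}\label{source}
S_C[H]=S[H]-i\pi\,\omega(\Pi_VC,2H+C)\ .
\end{equation}

\section{Quantization and partition function}

We begin with the propagator. Let $W\subset\Omega$ be the space of closed forms with class in $\Lambda$. It is isotropic and independent of the metric. It is spanned by the exact forms and the closed horizontal forms, so the flux-free fields are the real points of $W/(V\cap W)$. On $W$ we have $S[H]=\frac12Q(H,H)$ with
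\begin{equation}
Q(H,H')=-2\pi i\,\omega(\Pi_VH,H')\ .
\end{equation}
This form is symmetric by \eqref{split}. It is nondegenerate on $W/(V\cap W)$, because the real part of \eqref{action} is positive.

Let $\Delta$ be the Hodge Laplacian of $X$ and $h$ the projector onto its kernel. Let $P=dd^\dagger(\Delta+h)^{-1}$ be the orthogonal projector onto exact forms, and $P_\Lambda$ the one onto harmonic forms with class in $\Lambda$. Put $P_W=P+P_\Lambda$. The Hodge decomposition and the Lagrangian property of $\Lambda$ give $JP_WJ^{-1}=1-P_W$, and hence $\Pi_+P_W\Pi_+=\frac12\Pi_+$. Moreover $W\cap\Omega_-=0$, since $(w,w)=-i\omega(\bar w,w)=0$ for $w$ in the intersection. It follows that
\begin{equation}\label{PiW}
\Pi_W=2P_W\Pi_+
\end{equation}
is the projector onto $W$ with kernel $\Omega_-$. Our three projectors have the same kernel, so
\begin{equation}\label{algebra}
\Pi_a\Pi_b=\Pi_a\ ,\qquad a,b\in\{+,V,W\}\ .
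\end{equation}
For a source $j\in V$ this implies $Q(\frac i{2\pi}\Pi_Wj,H')=\omega(j,H')$ for all $H'\in W$. The exact propagator is therefore
\begin{equation}\label{propagator}
\langle H\;\omega(j,H)\rangle=\tfrac{i}{2\pi}\Pi_Wj\quad {\rm mod}\ V\ .
\end{equation}

Next we sum over fluxes. There are unique harmonic forms $\psi^i\in\Omega_-$ with classes $b^i+\tau^{ij}a_j$, and this defines the period matrix $\tau$. It is symmetric because $\Omega_-$ is isotropic. Its imaginary part $Y$ is positive because $(\psi^i,\psi^j)=2Y^{ij}$.

In the sector $\ell$ write $H=\ell_i\psi^i+w$, where $w\in W$ has class $-\ell_i\tau^{ij}a_j$. Using $\Pi_V\psi^i=0$ and \eqref{split}, we find
\begin{equation}
S[H]=S[w]-i\pi\,\ell_i\tau^{ij}\ell_j\ ,\qquad \omega(\Pi_VC,H)=\ell_iz^i+\omega(\Pi_VC,w)\ ,
\end{equation}
where $z^i=\omega(C,\psi^i)$. Modulo $V\cap W$, the form $w$ runs over a complex translate of the flux-free fields. All sectors thus share the same Gaussian integral, whose value at $C=0$ we call $\Zo$. By \eqref{propagator} and \eqref{source}, the remaining dependence on $C$ is the exponential of
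\[
-i\pi\,\omega(\Pi_VC,\Pi_WC-C)=-i\pi\,\omega(C,\Pi_WC)\ .
\]
Here we used that $\Pi_WC-C$ and $\Pi_VC-C$ both lie in $\Omega_-$. We arrive at our first result,
\begin{equation}\label{generating}
Z[C]=\Zo\,e^{-i\pi\omega(C,\Pi_WC)}\sum_{\ell}e^{i\pi\ell_i\tau^{ij}\ell_j+2\pi i\ell_iz^i}\ .
\end{equation}

Let $C'\in\Omega_-$, and let $\lambda$ be closed with integral class $\ell_ib^i+k^ia_i$. Writing $\lambda=\ell_i\psi^i+w$ and using the quasi-periodicity of the theta series, one reads off
\begin{equation}
Z[C+C']=e^{i\pi\omega(C,C')}Z[C]\ ,\qquad Z[C+\lambda]=(-1)^{k^i\ell_i}e^{i\pi\omega(\lambda,C)}Z[C]\ .
\end{equation}
These are the holomorphy and Gauss law conditions which characterize the chiral partition function in \cite{Witten,BM}. The other theta characteristics are reached by shifting $C$ by half-periods.

We now turn to $\Zo$. We define it by $\delta\log\Zo=-\langle\delta S\rangle$, where $\delta$ varies the metric at fixed $H$. The bundle map $\delta\Pi_V$ annihilates $V$ and has its range in $V$. From \eqref{action} and \eqref{propagator} we get
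\begin{equation}\label{schwinger}
\delta\log\Zo=-\tfrac12\Tr_{\rm KK}(\delta\Pi_V\,\Pi_W)\ ,
\end{equation}
and the trace has to be regularized.

For this we use the canonical trace of Kontsevich and Vishik \cite{KV,Okikiolu}. A classical pseudodifferential operator of integer order is of \emph{odd class} if the component of degree $j$ of its symbol has parity $(-1)^j$ in the momentum. Such operators form an algebra. It contains the differential operators, the smoothing operators, and the inverses of its invertible elliptic elements. On a closed manifold of odd dimension, let $\TR$ be the finite part of the phase-space integral of the trace of the symbol. On the odd class it has the following properties.
\begin{itemize}
\item[(a)] $\TR$ is independent of coordinates and is cyclic.
\item[(b)] $\TR$ vanishes on differential operators and is the usual trace on smoothing operators.
\item[(c)] $\TR O$ is the value at $s=0$ of the continuation of $\Tr O(\Delta'+h')^{-s}$. Here $\Delta'$ is any non-negative Laplace-type operator and $h'$ projects onto its kernel.
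\end{itemize}
In physical terms, $\TR$ discards power divergences, as was done in the diagrams of \cite{BGH2}.

Let $O$ be an odd-class operator of order zero on $X$. Its diagonal block $O_n$ at level $n$ is an operator on $M$. The lower-dimensional prescription and the covariant $D$-dimensional one are, respectively,
\begin{equation}\label{traces}
\Tr_{\rm KK}O=\TR O_0+\fp_{s=0}\sum_{n\neq0}|n|^{-2s}\TR O_n\ ,\qquad
\Tr_\zeta O=\fp_{s=0}\Tr O(\Delta+h)^{-s}\ ,
\end{equation}
where $\fp$ is the constant term of the Laurent series. We now show that the first is well defined and differs from the second by a local term. Differences of this kind are known as dimensional reduction anomalies \cite{FSZ,LV}.

In a chart, let $\sigma(s;x,\xi,\eta)$ be the $y$-average of the symbol of $O(\Delta+h)^{-s}$, with $\eta$ the momentum conjugate to $y$. Its components $\sigma_j$ are holomorphic in $s$, and have degree $-j-2s$ and parity $(-1)^j$ in $(\xi,\eta)$ \cite{Seeley}. The $n$th block has symbol $\sigma(s;x,\xi,n)$, up to the block of a smoothing operator on $X$, which decays rapidly in $n$.

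Taylor expansion in $\eta$ shows that the term of degree $-j-2s$ in $\xi$ again has parity $(-1)^j$. So $O_n$ is of odd class. Moreover, the only term that could give a pole at $s=0$ has $j=D-1$, which is odd, and its angular integral vanishes for all $s$. The trace $t_n(s)$ of the $n$th block is thus holomorphic at $s=0$, with $t_n(0)=\TR O_n$.

Now subtract $\sigma_0,\dots,\sigma_D$ from $\sigma$. The remainder is bounded by a multiple of $(|\xi|+|n|)^{-D-1-2{\rm Re}\,s}$. Rescaling $\xi$ by $n>0$ in the other terms gives
\begin{equation}
t_n(s)+t_{-n}(s)=\sum_{j=0}^Dc_j(s)\,n^{D-1-j-2s}+\mathcal O\big(n^{-2-2{\rm Re}\,s}\big)\ .
\end{equation}
Here $c_j(s)$ is the continued integral of $\tr\sigma_j(s;x,\xi,\pm1)$, summed over both signs. It is holomorphic at $s=0$ by the same parity argument. The sum over $n$ produces $c_j(s)\zeta(2s+j+1-D)$ in $\Tr_\zeta$ and $c_j(0)\zeta(2s+j+1-D)$ in $\Tr_{\rm KK}$, while the remainders converge to the same limit. Only $j=D$ meets the pole of the zeta function, so
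\begin{equation}\label{compare}
\Tr_\zeta O-\Tr_{\rm KK}O=\tfrac12c_D'(0)\ .
\end{equation}

For $O=\delta\Pi_V\Pi_W$ the right-hand side is local. By this we mean the integral of a density which depends on finitely many derivatives of the metric and of its variation at a point. We write $\simeq$ for equality up to such terms. Recall that $\Tr_\zeta$ of a bundle map is local, and so is $\Tr_\zeta$ of the commutator of a bundle map with one of our operators \cite{PS}.

Varying $\Pi_V=\Pi_V\Pi_+$ and using \eqref{algebra} gives
\[
\delta\Pi_V\Pi_W=\delta\Pi_V\Pi_++\Pi_V\,\delta\Pi_+\Pi_W\ .
\]
The first term is a bundle map. In the second we move $\Pi_V$ to the right, use \eqref{algebra} and \eqref{PiW}, and move $\Pi_+$ to the left. With $\alpha=\hat*^{-1}\delta\hat*$ the result is
\begin{equation}\label{master}
\delta\log\Zo\simeq-\Tr_\zeta(\Pi_+\delta\Pi_+P_W)\ ,\qquad \Pi_+\delta\Pi_+=\tfrac14(\alpha-i\,\delta J)\ .
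\end{equation}
The horizontal forms have dropped out. There are three contributions to evaluate.

The first comes from $P_\Lambda$. The harmonic representatives obey $2iY^{ij}a_j=\psi^i-\bar\psi^i$, so $(a_i,a_j)=2(a_i,\Pi_+a_j)=(Y^{-1})_{ij}$. We also have $\Pi_+\delta\Pi_+\bar\psi^i=0$ and $\delta\Pi_+\psi^i=-\Pi_+\delta\psi^i$, where $\delta\psi^i-\delta\tau^{ij}a_j$ is exact. Therefore
\begin{equation}\label{harmonic}
\Tr(\Pi_+\delta\Pi_+P_\Lambda)=\tfrac1{2i}\,(a_j,\Pi_+\delta\Pi_+\psi^j)=\tfrac i4\tr(Y^{-1}\delta\tau)\ .
\end{equation}

The second is $\Tr_\zeta(\alpha P)$, which we treat by the method of Ray and Singer \cite{RS}. Let ${\det}^{(k)}$ be the zeta determinant of $d^\dagger d$ on coexact $k$-forms on $X$. Let $G^{(k)}$ be the Gram matrix of the harmonic $k$-forms representing a fixed integral basis. The half-torsion is
\begin{equation}
\cT=\prod_{k=0}^p\bigg(\frac{{\det}^{(k)}}{\det G^{(k)}}\bigg)^{(-1)^k}\ .
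\end{equation}
The operator $\alpha$ is the variation of the inner product on forms. First-order perturbation of the eigenvalues $\|d\phi\|^2/\|\phi\|^2$ gives
\[
\delta\log{\det}^{(k)}=\Tr_\zeta\alpha P^{(k+1)}-\Tr_\zeta\alpha\big(1-P^{(k)}-h^{(k)}\big)\ ,
\]
where superscripts indicate the form degree. In addition $\delta\log\det G^{(k)}=\Tr\alpha h^{(k)}$, and $\Tr_\zeta\alpha$ is local. The alternating sum telescopes, leaving
\begin{equation}\label{torsion}
\delta\log\cT\simeq\Tr_\zeta(\alpha P)\ .
\end{equation}

The third is $\Tr_\zeta(\delta J\,P)$. Let $\Gamma$ be the usual chirality operator on forms of all degrees, with $\Gamma^2=1$, $d^\dagger=-\Gamma d\Gamma$, and $\Gamma=-iJ$ on $\Omega$. The signature operator $\sD_+$ is the restriction of $\sD=d+d^\dagger$ to $\Gamma=+1$. The derivative $\nabla=\delta+\frac12\alpha$ preserves $\Gamma$ and the inner product. With the inverse taken on non-harmonic forms,
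\begin{equation}
\cB=\im\Tr_\zeta(\sD_+^{-1}\nabla\sD_+)
\end{equation}
is the imaginary part of the Bismut-Freed connection form of $\det\sD_+$ \cite{BF}.

From $\delta d^\dagger=[d^\dagger,\alpha]$ we get $\nabla\sD=\frac12[R,\alpha]$ with $R=d^\dagger-d$. The operator $R$ commutes with $\Gamma$ and anticommutes with $\sD$. Furthermore $\sD^{-1}R=P-P'$, where $P'$ projects onto coexact forms. For large real $s$ we thus have
\begin{equation}\label{phase}
2i\im\Tr(\sD_+^{-1}\nabla\sD_+\Delta^{-s})=\Tr(\Gamma\sD^{-1}\nabla\sD\,\Delta^{-s})
=\Tr\big((P-P')\alpha\Gamma\Delta^{-s}\big)=2i\Tr(P\,\delta J\,\Delta^{-s})\ .
\end{equation}
In the last step only the middle degree contributes. There $\alpha\Gamma=i\delta J$, and conjugation by $J$ exchanges $P$ and $P'$ while reversing $\delta J$. Hence $\Tr_\zeta(\delta J\,P)=\cB$.

Inserting \eqref{harmonic}, \eqref{torsion} and \eqref{phase} into \eqref{master} gives our second result,
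\begin{equation}\label{vacuum}
\delta\log\Zo\simeq-\tfrac14\,\delta\log\cT+\tfrac i4\,\cB-\tfrac i4\tr(Y^{-1}\delta\tau)\ .
\end{equation}
The real part is the variation of $\log(\det Y/\cT)^{1/4}$, the norm obtained holographically in \cite{BM,Monnier1}. The imaginary part is one quarter of the Bismut-Freed form of the signature operator, together with the term which accounts for the modular weight of the theta function. This quarter is the origin of the anomaly found in \cite{AGW}.

For general metrics \eqref{schwinger} is a one-form on the space of metrics, and we do not claim that it is closed. It gives the expectation value of the stress tensor on every background. By \eqref{vacuum}, all stress tensor correlators of the tower are then those of the $D$-dimensional theory, up to contact terms.

For invariant metrics one can say more. All operators are now diagonal in $n$, and the steps from \eqref{schwinger} to \eqref{vacuum} can be carried out at fixed $n$ with $\TR$. Every term we dropped was the trace of a bundle map or of a commutator, and now vanishes by (a) and (b). By (c), the computations \eqref{torsion} and \eqref{phase} apply to each level separately. The traces of $\alpha P$ and $\delta J\,P$ are real, so the complex conjugate levels $\pm n$ contribute equally. There are no harmonic forms at $n\neq0$, since a closed form $\phi$ then equals $d\iota\phi/in$.

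Let $Z_n$, for $n>0$, be the contribution of the complex field $\cF_n$. Its kinetic operator is $T_n=ir^{-1}*+\cD/in$, which is not elliptic. It nevertheless has the odd-class inverse $\iota\Pi_W$, and $\delta\log Z_n=-\TR(T_n^{-1}\delta T_n)$. Denoting the restrictions of $\cT$ and $\cB$ to level $n$ by a subscript, we obtain our third result,
\begin{equation}\label{level}
\delta\log Z_n=-\tfrac12\,\delta\log\cT_n+\tfrac i2\,\cB_n\ ,\qquad
\delta\log Z_0=-\tfrac14\,\delta\log\cT_0+\tfrac i4\,\cB_0-\tfrac i4\tr(Y^{-1}\delta\tau)\ .
\end{equation}
These are exact equalities.

They can also be integrated. Varying $\Pi_V\Pi_W=\Pi_V$ and multiplying by $\Pi_W$ gives $\delta\Pi_W=\Pi_W\delta\Pi_V(1-\Pi_W)$. Since $\delta_1\Pi_V\,\delta_2\Pi_V=0$, we find at each level
\[
\TR(\delta_1\Pi_V\,\delta_2\Pi_W)=-\TR(\delta_1\Pi_V\,\Pi_W\,\delta_2\Pi_V\,\Pi_W)\ ,
\]
which is symmetric in the two variations. The one-forms \eqref{level} are therefore closed. The space of invariant metrics is convex, so each $Z_n$ is a function on it, defined up to a constant factor. Its modulus is $\cT_n^{-1/2}$ for $n>0$, and its phase is half that of the level-$n$ determinant of $\sD_+$.

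\section{Chern-Simons terms and one-loop tests}

A Chern-Simons term can be separated from the rest of the effective action by its winding. Consider a path of invariant metrics whose endpoints are related by an orientation-preserving automorphism of the circle bundle. We call such a path a loop. It defines a mapping torus $N$ of $M$, together with a line bundle $\cL$ over $N$. The induced Chern-Simons polynomial $\cP_n$, a $D$-form built from $f$ and the Pontryagin forms, is defined by requiring
\begin{equation}\label{winding}
\oint\delta\arg Z_n=2\pi\int_N\cP_n
\end{equation}
for all $M$ and all loops. Invariant functionals, local or not, do not contribute to the left-hand side.

There is at most one such polynomial. Every monomial of degree $D$ contains an odd power of $f$. On $N=T^2\times M'$, with unit flux through $T^2$, its integral is a nonzero multiple of a characteristic number of $(M',\cL)$, and these numbers are linearly independent by Thom's theorem.

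To compute \eqref{winding}, note that $\TR(U^{-1}\delta U)$ is closed on any family of invertible elliptic odd-class operators, by (a). It is unchanged if $U$ is composed with bundle isomorphisms or if $\delta$ is replaced by $\nabla$, by (a) and (b). Its period is thus invariant under deformations of the loop through invertible operators. For $U=\sD_+$ at level $n>0$, we first deform $r$ to a small constant.

Forms with $\Gamma=+1$ at level $n$ can be identified with $\cL^n$-valued forms on $M$. After Clifford multiplication by the unit vector along the fibre, $\sD_+$ becomes
\begin{equation}\label{massive}
K_n+im+\mathcal O(rF^0)\ ,\qquad m=n/r\ .
\end{equation}
Here $K_n$ is the self-adjoint tangential signature operator of $M$ twisted by $\cL^n$ \cite{APS}. The last term is a bundle map, coming from the difference of the Levi-Civita connections of $X$ and $M$. Since $\|(K_n+im)^{-1}\|\le1/m$, for small $r$ we can switch it off without losing invertibility.

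By (c), $\im\TR\big((K_n+im)^{-1}\delta K_n\big)$ is the value at $s=0$ of
\[
-m\sum_\lambda(\lambda^2+m^2)^{-1-s}\,\delta\lambda\ ,
\]
where $\lambda$ runs over the spectrum of $K_n$. Around a loop the ordered eigenvalues return to themselves with their labels shifted by the spectral flow ${\rm sf}$. For large $s$ the integral of the sum therefore telescopes to $-m\,{\rm sf}\int_{\mathbb R}(\lambda^2+m^2)^{-1-s}d\lambda$, as in \cite{Getzler}. Continuing to $s=0$ gives $\oint\cB_n=-\pi\,{\rm sf}$.

The spectral flow is, up to sign, the index of the twisted signature operator on $N$ \cite{APS}. With a convention for the orientation of $N$ which depends only on $p$, the index theorem gives $-{\rm sf}=\int_NL(TN)e^{2nf}$. Here $L=\prod_ix_i/\tanh x_i$ is the Hirzebruch polynomial. Combining this with \eqref{level} we obtain our fourth result,
\begin{equation}\label{CSn}
\cP_n=\tfrac14\big[L(TN)\,e^{2nf}\big]_D\ .
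\end{equation}
No large-mass limit has been taken in \eqref{winding}, which holds for every $r$.

Non-minimal couplings cannot change \eqref{CSn}. Add $\kappa U$ to $T_n$, where $U$ is any covariant differential operator built from the background. The two counterterms of \cite{BGH} are of this type. As a power series in $\kappa$, the change in $\log Z_n$ is
\[
\sum_{k\ge1}\frac{(-\kappa)^k}{k}\TR\,(T_n^{-1}U)^k\ .
\]
Each coefficient is a finite invariant functional, and so has no winding.

The massless oscillators have no winding either. Replace $r$ by $\epsilon r$ in the zero-mode part of \eqref{tower}, and multiply the action by $\epsilon$, which does not affect $\delta\log Z_0$. The propagator of $\cF_0$ is then proportional to $d\,U_\epsilon^{-1}d^\dagger$, with
\[
U_\epsilon=d^\dagger r^{-1}d+i\epsilon*F^0\wedge d+dd^\dagger+h
\]
acting on $(p-1)$-forms on $M$. This operator is elliptic and has positive real part for all real $\epsilon$. So $\delta\log Z_0$ is continuous down to $\epsilon=0$, where it is real. Its period is independent of $\epsilon>0$ by closedness, and therefore has zero imaginary part.

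The winding of $\Zo$ is thus the zeta-regularized sum of \eqref{CSn}. Only odd powers $n^k$ occur, and $\zeta(-k)=-B_{k+1}/(k+1)$ gives
\begin{equation}\label{CSsum}
\sum_{n\ge1}\cP_n=-\tfrac18\Big[L(TN)\Big(\coth f-\frac1f\Big)\Big]_D=-\frac{I(TN\oplus\cL_{\mathbb R})-I(TN)}{f}\ .
\end{equation}
Here $I=\frac18[L]_{D+2}$ is the anomaly polynomial of \cite{AGW} for our chirality. Conversely, \eqref{CSsum} determines $I$. Indeed, a symmetric polynomial in the Pontryagin roots which is independent of one root is constant.

The argument extends to a massive form with values in any Hermitian bundle $E$. Let $\cD$ be a unitary connection with curvature $F=\cD^2$, and take the action $\int\bar\cF\wedge(m*\cF-\cD\cF)$ with $m>0$. Treat $\theta$ as a formal odd variable, put $n=1$ and $r=1/m$, and replace the exterior derivative of $X$ by
\begin{equation}
\hat d=\cD+i\,\theta\wedge{}+iF\wedge\iota\ .
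\end{equation}
For $E=\cL$ this is the exterior derivative at level one. In general one checks
\[
\hat d^{\,2}=0\ ,\qquad \{\hat d,\iota\}=i\ ,\qquad \delta\hat d=[\hat d,\,i\,\delta\cD\wedge\iota]\ .
\]
Since $iF$ is Hermitian, $\hat d$ also obeys Stokes' theorem for the pairing $\int\bar H\wedge H'$. Its Laplacian is of Laplace type on $M$.

The bundle map $i\,\delta\cD\wedge\iota$ preserves the pairing, annihilates $V$, and leaves $\cF$ unchanged. A variation of the connection can therefore be traded for a variation of $\hat*$ at fixed $\hat d$. These are the only properties that were used at a fixed nonzero level, so the first equation in \eqref{level} holds again. The remainder in \eqref{massive} is now $\mathcal O(F/m)$, and the same deformation gives
\begin{equation}\label{CSE}
\cP_E=\tfrac14\big[L(TN)\,\tr e^{iF/\pi}\big]_D\ .
\end{equation}

Let us test \eqref{CSn} against independent computations. The spectral flow argument, applied to a Dirac mode of the same chirality as the tensor, gives $-\frac12[\hat A(TN)e^{nf}]_D$. For $p=2$ we then have
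\begin{equation}
\cP_n=\tfrac13n^3f^3+\tfrac16nfp_1\ ,\qquad \cP_n^{1/2}=-\tfrac1{12}n^3f^3+\tfrac1{48}nfp_1\ .
\end{equation}
The ratios of the coefficients are $-4$ and $8$, as found from Feynman diagrams in \cite{BGH,BGH2}.

As a test on a nontrivial bundle, take $X=S^1\times S^5$ over $M=S^1\times\mathbb{CP}^2$. Let the holonomy $\varphi$ of $A^0$ around $S^1$ increase by $2\pi$. Then $N=T^2\times\mathbb{CP}^2$, and \eqref{CSn} predicts a winding of magnitude $\pi n(2n^2+1)$.

In canonical quantization on a circle of length $\beta$, a coexact eigenform of $i{*}d$ on $S^5$ with eigenvalue $\lambda$ and Hopf charge $n$ contributes a factor $1/\big(2\sinh\frac12(\beta\lambda+in\varphi)\big)$. Its phase changes by $-\pi n\,{\rm sgn}\,\lambda$. Up to an overall sign, the signed character of these modes is \cite{Log}
\[
\sum{\rm sgn}(\lambda)\,t^{|\lambda|}q^n=\Big(\frac1{1-tq}-\frac1{1-t/q}\Big)^3\ .
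\]
With $t=e^{-\epsilon}$, the coefficient of $q^n$ for $n>0$ is
\begin{equation}
\binom{n-1}{2}t^n-\frac{3n\,t^{n+2}}{1-t^2}=-\frac{3n}{2\epsilon}+2n^2+1+\mathcal O(\epsilon)\ .
\end{equation}
The finite part agrees with the prediction, in both the gauge and the gravitational term.

Finally, consider Type IIB supergravity, where $p=4$. We reverse the chirality and take the standard index densities for the gravitino and dilatino as input. The levels $\pm n$ then contribute
\[
\tfrac12\big[\hat A(TN)\,e^{nf}\,(2\,{\rm ch}\,T-2-{\rm ch}\,\mathsf S)\big]_{10}\ ,
\]
where $T$ and $\mathsf S$ are the vector and spinor bundles of the nine-dimensional base. The last term is \eqref{CSn} with its sign reversed. Through degree eight the expression in parentheses equals $-24X_8$, with $X_8=\frac1{48}(p_2-\frac14p_1^2)$. The sum over levels is $-12\,\zeta(-1)fX_8=fX_8$. This is the coupling required by T-duality \cite{DM}, in agreement with \cite{GMU,DHMT}.

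\end{document}
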